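\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{tcolorbox}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^\frown}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\begin{center}
{\LARGE\bfseries On Separately Continuous Functions and the\\[0.2em]
Borel Structure of Weak Topologies\par}
\vspace{0.6em}
{\itshape A Banach Space That Is Borel in Its Bidual but Not Descriptive\par}
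\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{Abstract.}
We show in ZFC that a weakly \v Cech-analytic Banach space need not be descriptive. Our example is a weak$^*$ Borel subset of its bidual, yet it contains a norm-closed set that is not weakly Borel. In particular, it has no equivalent Kadec norm. It also yields a separately continuous function on the product of a \v Cech-complete space $Y$ and a compact space $K$ whose associated map $Y\to C(K)$ is not Borel. In the opposite direction, we prove that for scattered compact $K$ the space $C(K)$ is descriptive whenever it is weakly \v Cech-analytic.
\end{quote}
\noindent{\small\textbf{Keywords.} Separate continuity; weak topology; Borel set; \v Cech-analytic space; descriptive Banach space; Kadec norm.\par}
\noindent{\small\textbf{2020 Mathematics Subject Classification.} 46B26, 46B03, 54H05, 54C08.\par}

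\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The following question originates in the work of Hansell~\cite{Ha} and of Jayne, Namioka and Rogers~\cite{JNR1,JNR2}.

\begin{tcolorbox}[colback=blue!3,colframe=blue!50!black]
\textbf{Question.} Let $E$ be a weakly \v Cech-analytic Banach space; for instance, let $E$ be a Borel subset of $(E^{**},w^*)$. Must $E$ be descriptive?
\end{tcolorbox}

A subset of a real Banach space $E$ is \emph{weakly \v Cech-analytic} if it is obtained from Borel subsets of $(E^{**},w^*)$ by the Souslin operation. The space $E$ is \emph{descriptive}, or has the JNR property, if for every $\eps>0$ it is covered by countably many sets $A$ of local diameter at most $\eps$. The latter means that each point of $A$ has a relative weak neighbourhood in $A$ of norm diameter at most $\eps$. A norm is \emph{Kadec} if the weak and norm topologies agree on its unit sphere. It is known \cite{Ed,Ha,JNR1,JNR2,On} that
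\[
\begin{gathered}
\text{Kadec renormable}\ \Rightarrow\ \text{descriptive}\ \Rightarrow\ \text{Borel in the bidual}\\
\Rightarrow\ \text{weakly \v Cech-analytic}\ \Rightarrow\ \text{$\sigma$-fragmentable}.
\end{gathered}
\]
The last notion is not needed in our proofs. In a descriptive space the weak and norm Borel sets coincide. Talagrand~\cite{Ta} showed that they differ in $\ell_\infty$, but that space is not even $\sigma$-fragmentable. For the spaces of continuous functions on trees studied by Haydon~\cite{Hay}, all five conditions are equivalent. Related problems are surveyed in~\cite{Or}.

The question is part of the classification of separately continuous functions. Osipov's recent counterexample~\cite{Os} to Mykhaylyuk's problem on Baire class one, obtained under $\mathfrak b>\omega_1$, is the pairing between a compact set of functionals and a normed space with its weak topology. Burke and Pol~\cite{BP} showed that pairings of this kind can fail to be Borel. In general, if $K$ is compact and $h:Y\times K\to\R$ is separately continuous, one asks how regular the map
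\[
\widehat h:Y\to (C(K),\|\cdot\|_\infty),\qquad \widehat h(y)=h(y,\cdot),
\]
must be. It is of Baire class one when $Y$ is metrizable~\cite{Sr}. It is Borel when $Y$ is compact, because weakly compactly generated spaces have Kadec norms. When $Y$ is \v Cech-complete, Namioka's theorem~\cite{Na} gives a dense set of points of continuity. The question asks, for weak topologies, whether completeness assumptions of this type also give global regularity.

Theorem~\ref{main} gives a negative answer in ZFC. It shows that being Borel in the bidual does not even force the weak and norm Borel sets to coincide, and that $\widehat h$ need not be Borel for \v Cech-complete $Y$. Corollary~\ref{scattered} gives a positive answer for all spaces $C(K)$ with $K$ scattered.

The example is a weighted inverse limit of Banach spaces $X_1\leftarrow X_2\leftarrow\cdots$. A Borel condition on the coordinate of index $j+1$ guarantees that the coordinate of index $j$ belongs to $X_j$, and not merely to $X_j^{**}$. On the other hand, a weak neighbourhood effectively controls only finitely many coordinates, and this defeats every countable cover.

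Some devices are borrowed. Making sequences almost disjoint by letting each term record its predecessors is familiar from Shelah's black boxes; see~\cite{EM}. Colouring arguments on trees of height $\omega_1$ were used in this subject by Haydon~\cite{Hay}. The closing-off argument of Section~\ref{sec:discrete} is in the spirit of Dow, Junnila and Pelant~\cite{DJP} and of Avil\'es and Guerrero S\'anchez~\cite{AG}. The latter authors treated locally compact scattered subspaces of $C_p(K)$ for $K$ of weight at most $\omega_1$.

\section{A preliminary reduction via inseparable sets}

Call subsets $Z_0,Z_1$ of a Banach space \emph{inseparable} if, for every sequence $(O_n)$ of weakly open sets, some $z_0\in Z_0$ and $z_1\in Z_1$ belong to exactly the same sets $O_n$. A set is \emph{locally closed} if it is the intersection of a closed set and an open set.

\begin{proposition}\label{reduction}
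Suppose that the unit ball of $E$ contains inseparable sets $Z_0,Z_1$ at positive norm distance.
\begin{enumerate}[label=(\roman*)]
\item The norm closure $Z$ of $Z_0$ is not weakly Borel. Hence $E$ is not descriptive and has no equivalent Kadec norm.
\item If, in addition, $E=\bigcap_m\bigcup_n H_{m,n}$ with $H_{m,n}$ locally closed in $(E^{**},w^*)$, then there are a \v Cech-complete space $Y$, a compact space $K$ and a separately continuous $h:Y\times K\to\R$ such that $\widehat h$ is not Borel.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A weakly Borel set belongs to the $\sigma$-algebra generated by countably many weakly open sets. It therefore cannot contain $Z_0$ and miss $Z_1$.

We recall why this excludes descriptiveness. Let $(A_{m,n})_n$ be a cover of $E$ by sets of local diameter at most $1/m$, and let bars denote weak closures. For weakly open $W$, the sets $W\cap A_{m,n}$ and $W\cap\overline{A_{m,n}}$ have the same norm diameter. Hence every norm-open set $O$ is the union, over $m$ and $n$, of the weakly locally closed sets
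\[
\overline{A_{m,n}}\cap\bigcup\{W:\ W\text{ weakly open},\ W\cap\overline{A_{m,n}}\subseteq O\}.
\]
A Kadec norm also makes all norm-open sets weakly Borel~\cite{Ed}.

(ii) Put
\[
Y=\{(u,\nu)\in (B_{E^{**}},w^*)\times\omega^\omega:\ u\in H_{m,\nu(m)}\text{ for all }m\}.
\]
This is a countable intersection of locally closed subsets of a \v Cech-complete space, so it is \v Cech-complete. Its first projection is $B_E$. Let $K=(B_{E^*},w^*)$ and $h((u,\nu),\varphi)=\varphi(u)$. The function $h$ is separately continuous, and $\widehat h(u,\nu)$ is the image of $u$ under the canonical isometry $E\to C(K)$.

If $\widehat h$ were Borel, then $\{(u,\nu)\in Y:u\in Z\}$ would belong to the $\sigma$-algebra generated by countably many sets $Y\cap(O\times N)$, with $O$ weak$^*$ open and $N$ a basic open subset of $\omega^\omega$. Choose $z_0\in Z_0$ and $z_1\in Z_1$ that belong to the same sets $O$ and the same sets $H_{m,n}$. Choose $\nu$ with $(z_0,\nu)\in Y$. Then $(z_1,\nu)\in Y$, and the $\sigma$-algebra does not separate these two points. This contradicts $z_0\in Z$, $z_1\notin Z$.
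\end{proof}

\section{Discrete sets and scattered compact spaces}\label{sec:discrete}

The positive results of this section are not used in the construction. They show where a counterexample cannot be found.

\begin{theorem}\label{discrete}
Let $X$ be a bounded weakly \v Cech-analytic subset of a Banach space $E$, and suppose that distinct points of $X$ are at distance at least $\delta>0$. Then $X$ is a countable union of subspaces that are discrete in the weak topology.
\end{theorem}

\begin{proof}
The Souslin operation applied to locally closed sets produces all Borel sets, and the operation is idempotent. We can therefore write
\[
X=\bigcup_{s\in\omega^\omega}X_s,\qquad X_s=\bigcap_n H_{s|n},\qquad H_t=F_t\cap G_t,
\]
where $F_t$ is weak$^*$ closed, $G_t$ is weak$^*$ open, and both decrease when $t\in\omega^{<\omega}$ is extended.

A \emph{system} on $Y\subseteq X$ assigns to each $t$ and each $p\in Y\cap H_t$ a weak$^*$ closed neighbourhood $W_t(p)\subseteq G_t$ of $p$. Put $I_t(x)=\{p\in Y\cap H_t:x\in W_t(p)\}$. Call the system \emph{good} if, whenever $x\in X_s$, the set $I_{s|n}(x)$ is finite for all large $n$. We prove by induction on $\kappa=|Y|$ that every $Y\subseteq X$ carries a good system. Finite $Y$ needs no proof.

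For infinite $\kappa$ we construct a continuous increasing chain $(Y_\alpha)_{\alpha\le\kappa}$ of relatively weakly closed subsets of $X$, with $Y_0=\varnothing$, $|Y_\alpha|<\kappa$ for $\alpha<\kappa$, and $Y\subseteq Y_\kappa$. At the same time we construct a system on $Y_\kappa$ such that:
\begin{enumerate}[label=(\alph*)]
\item its restriction to $Y_{\alpha+1}\setminus Y_\alpha$ is good, and the neighbourhoods of these points miss $Y_\alpha$;
\item if $\alpha\le\kappa$ is a limit ordinal and $W^1,\dots,W^r$ are neighbourhoods assigned to points of $Y_\alpha$, then every nonempty set $X\cap H_t\cap W^1\cap\dots\cap W^r$ meets $Y_\alpha$.
\end{enumerate}
Condition (a) is obtained from the induction hypothesis by shrinking neighbourhoods. Condition (b) is obtained by adding witnesses at later stages. To make an infinite $Y_\alpha$ relatively weakly closed, we close it under the following operation: if a rational linear combination of its points is at distance less than $\delta/2$ from a point of $X$, add that point, which is unique. Then $Y_\alpha=X\cap\overline{\operatorname{span}}\,Y_\alpha$. Closure under this operation passes to increasing unions. When $\kappa=\omega$, the countably many tasks are carried out one at a time, so that each $Y_n$ is finite.

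We show by induction on $\alpha$ that the system is good on $Y_\alpha$. Successor steps follow from (a). Let $\alpha$ be a limit ordinal and let $x\in X_s$. We may assume that $I_{s|n}(x)\cap Y_\alpha\ne\varnothing$ for infinitely many $n$. By (b), the sets
\[
Y_\alpha\cap H_{s|n}\cap W^1\cap\dots\cap W^r,
\]
where the $W^i$ contain $x$ and are assigned to points of $Y_\alpha$, form a filter base. Let $x'$ be a weak$^*$ cluster point of it. Then $x'$ lies in every $F_{s|n}$ and in every such $W^i$. By our assumption it lies in $G_{s|n}$ for infinitely many $n$, and hence for all $n$. Thus $x'\in X_s$.

Since $Y_\alpha$ is relatively weakly closed, $x'\in Y_\beta$ for some $\beta<\alpha$. By (a),
\[
I_{s|n}(x)\cap Y_\alpha\subseteq I_{s|n}(x')\cap Y_\alpha=I_{s|n}(x')\cap Y_\beta,
\]
and the last set is finite for large $n$. This completes both inductions.

Take a good system on $X$. Let $X_{t,k}$ consist of those $x\in X\cap H_t$ that lie in the interior of $W_t(p)$ for exactly $k$ points $p$. These countably many sets cover $X$. If $x\in X_{t,k}$ and $p_1,\dots,p_k$ are the corresponding points, then $\bigcap_i\operatorname{int}W_t(p_i)$ meets $X_{t,k}$ in a subset of $\{p_1,\dots,p_k\}$. So $X_{t,k}$ is discrete.
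\end{proof}

\begin{corollary}\label{scattered}
If $K$ is a scattered compact space and $C(K)$ is weakly \v Cech-analytic, then $C(K)$ is descriptive.
\end{corollary}

\begin{proof}
Radon measures on $K$ are purely atomic~\cite{Ru}, so the weak and pointwise topologies agree on bounded sets. The weakly closed set $C(K,\{0,1\})$ is a union of discrete subspaces $D_n$, by Theorem~\ref{discrete}. The rest is a standard level-set argument.

Fix $\eps>0$. Each $f\in C(K)$ has countable compact range. Choose rationals $t_0<\dots<t_r$ outside $f(K)$, with gaps less than $\eps$ and with $f(K)\subseteq(t_0,t_r)$. Choose $n_i$ with $\one_{\{f>t_i\}}\in D_{n_i}$. On the set of functions with given data $(t_i,n_i)_{i\le r}$, the maps $f\mapsto\one_{\{f>t_i\}}$ are pointwise continuous, and hence locally constant. That set therefore has local diameter at most $\eps$.
\end{proof}

\section{A tower of locally compact spaces}

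Let $\mathbb H$ be the set of hereditarily countable sets. It has cardinality $\mathfrak c$ and contains every countable sequence of its elements. Let $T$ be the tree of all functions $\sigma:\alpha\to\mathbb H$ with $\alpha<\omega_1$, and write $|\sigma|=\alpha$.

We shall define sets $L_1,L_2,\ldots\subseteq\mathbb H$. A point $x\in L_j$ either is \emph{terminal} or has a \emph{ladder} $((x_k,i_k))_{k<\omega}$, where $i_k\in\{0,1\}$ and the points $x_k\in L_j$ were constructed before $x$. We write $x|k$ for the sequence of the first $k$ entries of the ladder. The \emph{height} of $x$ is the least ordinal exceeding the heights of all $x_k$. For $i<\omega$ put
\[
U(x,i)=\{x\}\cup\bigcup_{k\ge i}U(x_k,i_k),
\]
with $U(x,i)=\{x\}$ if $x$ is terminal. These are the \emph{basic sets} with \emph{top} $x$, and $U(x_k,i_k)$ is the $k$th \emph{piece} of $x$. The top is the unique point of greatest height in a basic set.

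\medskip\noindent\textbf{The first level.}
Denote by $\lambda(x)$ the first coordinate of a pair $x$. Let $L_1$ be the smallest set that contains the terminal points $(\sigma,\varnothing)$, $\sigma\in T$, and that contains $x=(\sigma,((x_k,i_k))_{k<\omega})$ whenever $\sigma\in T$, $x_k\in L_1$, $i_k\in\{0,1\}$ and
\begin{equation}\label{rule1}
\lambda(x_k)\supseteq\sigma\cat\langle x|k\rangle\qquad(k<\omega).
\end{equation}
Here the whole sequence $x|k$ is appended to $\sigma$ as a single term. Put $[\sigma]=\{b\in L_1:\lambda(b)\supseteq\sigma\}$. By induction, $U(x,0)\subseteq[\lambda(x)]$, and the $k$th piece of $x$ lies in $[\lambda(x)\cat\langle x|k\rangle]$. In particular, the pieces are pairwise disjoint and do not contain $x$.

\medskip\noindent\textbf{The next level.}
Suppose that $L_j$ is given, together with a map $p:L_j\to L_1$ that is injective on basic sets. For $j=1$, let $p$ be the identity. We say that $y$ lies \emph{over} $p(y)$, and we put $\lambda(y)=\lambda(p(y))$ and $\Gamma_{j,b}=p^{-1}(b)$. For $z:L_j\to\R$ define
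\[
\|z\|=\sup_{b\in L_1}\ \sum_{y\in\Gamma_{j,b}}|z(y)|.
\]
A \emph{simple function} is a linear combination of indicators of basic sets. Let $X_j$ be the closure of the simple functions in the Banach space of functions of finite norm.

Call $D\subseteq L_j$ \emph{thin} if, for every $r\in L_j$, the set
\[
\{\one_{U(y,i)}:\ y\in D,\ i<\omega,\ r\in U(y,i)\setminus\{y\}\}
\]
is relatively weakly compact in $X_j$. Finite sets are thin, and so are finite unions of thin sets. A \emph{label} for $y\in L_j$ is a function $f\in\mathbb H$ with thin domain contained in $L_j$, such that $|\lambda(y')|<|\lambda(y)|$ for all $y'\in\dom f$.

The points of $L_{j+1}$ are triples $x=(y,f,a)$, where $y\in L_j$ and $f$ is a label for $y$. We write $\pi(x)=y$ and $f_x=f$. They are defined by recursion on the height of $y$. If $y$ is terminal, then $a=\varnothing$ and $x$ is terminal. If $y$ has ladder $((y_k,i_k))_k$, then $a$ is the ladder of $x$. It may be any sequence $((x_k,i_k))_k$, with the same $i_k$, such that $x_k\in L_{j+1}$ and
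\begin{equation}\label{rule2}
\pi(x_k)=y_k,\qquad f_{x_k}\supseteq f\cup\{(y,(f,x|k))\}\qquad(k<\omega).
\end{equation}

By induction, $\pi$ maps $U(x,i)$ bijectively onto $U(\pi x,i)$. We take $p\circ\pi$ as the new map to $L_1$, and denote it again by $p$. Also by induction,
\begin{equation}\label{inherit}
f_r\supseteq f_x\cup\{(\pi x,(f_x,x|k))\}\quad\text{for every $r$ in the $k$th piece of $x$}.
\end{equation}

Fix $\sigma\in T$, or fix a nonterminal $y\in L_j$ and a label $f$ for it. A \emph{stem} is a finite sequence satisfying the conditions \eqref{rule1}, respectively \eqref{rule2}, imposed on the beginning of a ladder. Every stem can be prolonged. In the first case, use a terminal point. In the second case, $f\cup\{(y,(f,x|k))\}$ is a label for $y_k$, and an induction on height shows that every label for a point occurs in some triple with that point as first coordinate.

\begin{lemma}\label{topology}
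There is a scattered Hausdorff topology on $L_j$ in which the sets $U(x,i)$, $i<\omega$, are compact, open, and form a neighbourhood base at $x$. The maps $\pi$ are continuous and open.
\end{lemma}

\begin{proof}
By induction on the height of $x$, each $r\in U(x,i)$ satisfies $U(r,i')\subseteq U(x,i)$ for large $i'$. Thus the basic sets are open in the topology they define. They are compact, again by induction, since a neighbourhood of $x$ contains all but finitely many pieces. A point of least height in a set is isolated in that set. The assertion about $\pi$ follows from $\pi U(x,i)=U(\pi x,i)$.

Let $x\ne x'$ in $L_1$. If $\lambda(x)$ and $\lambda(x')$ are incomparable, then $U(x,0)$ and $U(x',0)$ are disjoint. If $\lambda(x)\subsetneq\lambda(x')$, then $U(x',0)$ misses $x$ and meets at most one piece of $x$. Suppose that $\lambda(x)=\lambda(x')$. If one of the points is terminal, their basic sets are disjoint. Otherwise $x|k\ne x'|k$ for some $k$, and then $U(x,k)\cap U(x',k)=\varnothing$ by \eqref{rule1}.

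For distinct $x,x'\in L_{j+1}$, we may assume by induction that $\pi x=\pi x'=y$ and that $y$ is nonterminal. Then $(f_x,x|k)\ne(f_{x'},x'|k)$ for some $k$. By \eqref{inherit}, the labels of points in $U(x,k)\setminus\{x\}$ and in $U(x',k)\setminus\{x'\}$ take different values at $y$. Since $y$ belongs to neither $\dom f_x$ nor $\dom f_{x'}$, the sets $U(x,k)$ and $U(x',k)$ are disjoint.
\end{proof}

\begin{lemma}\label{flat}
\begin{enumerate}[label=(\alph*)]
\item Let $C\subseteq L_j$ be compact and open, and let an integer $i(y)$ be given for each $y\in C$. Then $C$ is a finite disjoint union of sets $U(y,i)$ with $i\ge i(y)$. In particular, the simple functions are exactly the locally constant functions with compact support.
\item Let $q:L_j\to L_{j'}$ be a composition of maps $\pi$ (or the identity), let $z$ be simple on $L_j$, and let $y\in L_{j'}$. For all large $i$,
\[
z\cdot\one_{q^{-1}U(y,i)}=\sum_{q(x)=y}z(x)\one_{U(x,i)},
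\]
where only finitely many terms are nonzero and these have disjoint supports.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cover a nonempty $C$ by finitely many basic sets with tops in $C$. This shows that the heights in $C$ have a maximum, attained at finitely many points. Remove disjoint, sufficiently small basic neighbourhoods of these points, and argue by induction on the maximum.

(b) It suffices to prove the formula for $z=\one_S$ with $S$ basic. If $y\notin q(S)$, both sides vanish for large $i$. If $y=q(x)$ with $x\in S$, then $U(x,i)\subseteq S$ for large $i$, and injectivity of $q$ on $S$ gives $S\cap q^{-1}U(y,i)=U(x,i)$. Disjointness follows from Lemma~\ref{topology}.
\end{proof}

\begin{lemma}\label{dual}
Every $\varphi\in X_j^*$ has the form
\[
\varphi(z)=\sum_{b\in L_1}\langle\varphi_b,z|_{\Gamma_{j,b}}\rangle,\qquad
\varphi_b\in\ell_\infty(\Gamma_{j,b}),\qquad \sum_b\|\varphi_b\|_\infty\le\|\varphi\|.
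\]
\end{lemma}

\begin{proof}
For compact open $C\subseteq L_1$ put
\[
\mu(C)=\sup\{\varphi(z):\ z\text{ simple},\ \|z\|\le1,\ \supp z\subseteq p^{-1}C\}.
\]
The form of the norm shows that $\mu$ is finitely additive. It is nonnegative and bounded by $\|\varphi\|$, so it extends to a Radon measure on $L_1$. This measure is purely atomic, since $L_1$ is scattered~\cite{Ru}.

If $z$ is simple, the function $b\mapsto\|z|_{\Gamma_{j,b}}\|_1$ is locally constant and has compact support, by Lemma~\ref{flat}(b). Splitting $z$ according to its level sets gives
\[
|\varphi(z)|\le\sum_b\mu(\{b\})\,\|z|_{\Gamma_{j,b}}\|_1 .
\]
The right-hand side is a weighted $\ell_1$-seminorm. The Hahn--Banach theorem yields the representation with $\|\varphi_b\|_\infty\le\mu(\{b\})$, first for simple $z$ and then for all $z$ by density.
\end{proof}

We record two consequences. First, a bounded sequence in $X_j$ converges weakly to $z\in X_j$ if, over each $b\in L_1$, it eventually coincides with $z$. Second, each $u\in X_j^{**}$ induces finitely additive measures $u_b\in\ell_\infty(\Gamma_{j,b})^*$, and
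\begin{equation}\label{bidualnorm}
\|u\|=\sup_{b\in L_1}\|u_b\|.
\end{equation}
We write $u(y)=u_{p(y)}(\{y\})$. For $u\in X_j$ this is the usual value at $y$.

Before using the tower, we note a property of its first level. It cannot occur for a compact space; see~\cite{Bu}.

\begin{proposition}
There is a separately continuous function on the square of the locally compact space $L_1$ that is not Borel.
\end{proposition}

\begin{proof}
Let $h(x,y)$ be $1$ if the longest common initial segment of $\lambda(x)$ and $\lambda(y)$ has even length, and $0$ otherwise. For fixed $y$, this segment does not change when $x$ is replaced by a point of $U(x,i)$, provided that $i$ is large. So $h$ is separately continuous.

Given closed sets $C_n\subseteq L_1$, take the union of a suitable increasing sequence in $T$ to obtain $\sigma_0$ with the following property: each $C_n$ either misses $[\sigma_0]$ or meets $[\sigma]$ for every $\sigma\supseteq\sigma_0$. For each $\sigma\supseteq\sigma_0$ there is a point $x$ with $\lambda(x)=\sigma$ whose ladder visits every $C_n$ of the second kind infinitely often. This point belongs to exactly the sets of the second kind. Since $|\sigma|$ can have either parity, $\{x:h(x,x)=1\}$ is not in the $\sigma$-algebra generated by the $C_n$.
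\end{proof}

\section{A Borel criterion in the bidual}

Define $P_j:X_{j+1}\to X_j$ by
\[
(P_jz)(y)=\sum_{\pi(x)=y}z(x).
\]
Then $\|P_j\|\le1$ and $P_j\one_{U(x,i)}=\one_{U(\pi x,i)}$. For $u\in X_{j+1}^{**}$, the measure $(P_j^{**}u)_b$ is the image of $u_b$ under $\pi$.

\begin{lemma}\label{certificate}
For every $j$ and $\eps>0$ there is a countable union $A_{j,\eps}$ of locally closed subsets of $(X_{j+1}^{**},w^*)$ such that
\[
X_{j+1}\subseteq A_{j,\eps}\subseteq\{u:\ \dist(P_j^{**}u,X_j)\le\eps\}.
\]
\end{lemma}

\begin{proof}
A \emph{block of order $m$} is a tuple
\[
(a_1,\dots,a_m,\one_{U(x^1,i)},\dots,\one_{U(x^m,i)}),
\]
where $|a_l|\le m$, $i\le m$, and the points $x^l\in L_{j+1}$ have the same image under $\pi$. Repetitions are allowed. Let $\mathcal S_m$ be the closure of the set of these blocks in $\R^m\times(X_{j+1}^{**},w^*)^m$. It is compact. For $\theta=(a_1,\dots,a_m,s_1,\dots,s_m)\in\mathcal S_m$ put
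\[
w_\theta=\sum_la_ls_l,\qquad v_\theta=P_j^{**}s_1=\dots=P_j^{**}s_m.
\]
Both depend weak$^*$ continuously on $\theta$, and $P_j^{**}w_\theta=(\sum_la_l)v_\theta$. The measures $(s_l)_b$ are nonnegative, and the values $s_l(x)$ and $v_\theta(y)$ belong to $\{0,1\}$. Call $\theta$ \emph{anchored} if $s_l(x)=1$ for some $l$ and some $x\in L_{j+1}$. This is an open condition.

We claim that
\begin{equation}\label{anchored}
v_\theta\in X_j\quad\text{whenever $\theta$ is anchored}.
\end{equation}
Indeed, if $s_l(x)=1$, then $\theta$ is a limit of blocks with $x\in U(x^l,i)$. For such a block either $x^l=x$, or else \eqref{inherit} gives
\[
\pi x^l\in\dom f_x,\qquad \pi x\in U(\pi x^l,i)\setminus\{\pi x^l\}.
\]
Since $i\le m$ and $\dom f_x$ is thin, the functions $\one_{U(\pi x^l,i)}$ arising in this way form a relatively weakly compact subset of $X_j$. Its weak$^*$ closure contains $v_\theta$, which proves \eqref{anchored}.

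Call $\theta_1,\dots,\theta_n\in\mathcal S_m$ \emph{disjoint} if for each $y\in L_j$ at most one of the numbers $v_{\theta_k}(y)$ is nonzero. This is a closed condition. For $n\ge0$ let $C_{m,n}$ be the set of all $u$ such that
\[
\|u-w_{\theta_1}-\dots-w_{\theta_n}\|\le\eps
\]
for some disjoint $\theta_1,\dots,\theta_n\in\mathcal S_m$. Define $D_{m,n}$ in the same way, with the extra requirement that some $\theta_k$ is not anchored; thus $D_{m,0}=\varnothing$. Both sets are weak$^*$ compact. Put
\[
A_{j,\eps}=\bigcup_{m,n}\,(C_{m,n}\setminus D_{m,n}).
\]
The second inclusion in the lemma follows from \eqref{anchored}.

Now let $z\in X_{j+1}$, and choose a simple $z'$ with $\|z-z'\|\le\eps$. By Lemma~\ref{flat}, the compact open set $\pi(\supp z')$ is a finite disjoint union of basic sets $U(y,i)$ such that, on each $\pi^{-1}U(y,i)$, the function $z'$ is a linear combination of functions $\one_{U(x,i)}$ with $\pi x=y$. Hence $z\in C_{m,n}$ for some $m$ and $n$. Fix such an $m$ and take the least possible $n$. We show that $z\notin D_{m,n}$.

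Suppose that $\theta_1,\dots,\theta_n$ witness $z\in D_{m,n}$. Let $J\ne\varnothing$ be the set of indices $k$ for which $\theta_k$ is not anchored, and put
\[
g=z-\sum_{k\notin J}w_{\theta_k},\qquad g'=\sum_{k\in J}w_{\theta_k}.
\]
We have $\|g-g'\|\le\eps$. It is enough to prove $\|g\|\le\eps$, for this contradicts the minimality of $n$.

Fix $b\in L_1$, and denote the variation of a measure by $|\cdot|$. For $k\notin J$, \eqref{anchored} shows that $(v_{\theta_k})_b$ is zero or a unit mass at one point $y$. The nonnegative measures $(s_l)_b$ belonging to $\theta_k$ have this image under $\pi$. So $(w_{\theta_k})_b$ is zero or is concentrated on $\pi^{-1}(y)$. Since also $z_b\in\ell_1(\Gamma_{j+1,b})$, we obtain
\begin{equation}\label{sumfibres}
\|g_b\|=\sum_{y\in\Gamma_{j,b}}|g_b|(\pi^{-1}y).
\end{equation}
For each $y\in\Gamma_{j,b}$ we claim that
\begin{equation}\label{onefibre}
|g_b|(\pi^{-1}y)\le|g_b-g'_b|(\pi^{-1}y).
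\end{equation}
If $v_{\theta_k}(y)=0$ for all $k\in J$, then $g'_b$ vanishes on all subsets of $\pi^{-1}(y)$, and equality holds. Otherwise disjointness gives $v_{\theta_k}(y)=0$ for all $k\notin J$, so that $g_b$ agrees with $z_b$ on subsets of $\pi^{-1}(y)$. As $g'_b$ vanishes on singletons, the right-hand side of \eqref{onefibre} is then at least
\[
\sum_{\pi x=y}|z(x)|=|g_b|(\pi^{-1}y).
\]
This proves \eqref{onefibre}. Together with \eqref{sumfibres} it gives $\|g_b\|\le\|g_b-g'_b\|\le\eps$. Now apply \eqref{bidualnorm}.
\end{proof}

Our Banach space is
\begin{equation}\label{space}
E=\Bigl\{(z_j)\in\prod_{j\ge1}X_j:\ P_jz_{j+1}=z_j\text{ for all }j,\quad 2^{-j}\|z_j\|\to0\Bigr\},
\end{equation}
with the norm $\sup_j2^{-j}\|z_j\|$.

\begin{corollary}\label{borel}
The space $E$ is a countable intersection of countable unions of locally closed subsets of $(E^{**},w^*)$.
\end{corollary}

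\begin{proof}
The space $E$ is a closed subspace of the weighted $c_0$-sum $G$ of the spaces $X_j$. Identify $E^{**}$ with the weak$^*$ closure of $E$ in $G^{**}$, which is the weighted $\ell_\infty$-sum of the spaces $X_j^{**}$. Then $E=E^{**}\cap G$, and every $u=(u_j)\in E^{**}$ satisfies $P_j^{**}u_{j+1}=u_j$. By Lemma~\ref{certificate}, such a $u$ belongs to $E$ if and only if
\[
u_{j+1}\in A_{j,1/n}\ \text{ for all }j,n,\qquad\text{and}\qquad 2^{-j}\|u_j\|\to0.
\]
The last condition defines a weak$^*$ $F_{\sigma\delta}$ set.
\end{proof}

\section{Colourings of threads}

A \emph{thread} is a sequence $\bx=(x^j)_{j\ge1}$ of nonterminal points $x^j\in L_j$ with $\pi(x^{j+1})=x^j$.

\begin{theorem}\label{colouring}
Let countably many colours $\gamma$ be given, each with integers $m(\gamma)\ge1$ and $i(\gamma)\in\{0,1\}$. Assign to every thread $\bx$ a colour and a finite set $F(\bx)\subseteq L_1$. Then there are threads $\bx=(x^j)$ and $\tilde\bx=(\tilde x^j)$ of the same colour $\gamma$ such that, for $m=m(\gamma)$, both $U(\tilde x^m,0)$ and $U(\tilde x^m,1)$ coincide with $U(x^m,i(\gamma))$ over $F(\bx)$.
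\end{theorem}

\begin{proof}
Split $\omega_1$ into $\omega_1$ disjoint stationary sets. This gives a function $\rho:\omega_1\to\omega_1$ with $\rho(\alpha)\le\alpha$ that takes every value on a stationary set.

By recursion on $\beta<\omega_1$ we define increasing sequences $\sigma_\beta\in T$ with $|\sigma_\beta|=\beta$, trees $N_\beta$ of height $\omega$, colours $\gamma_\beta$, and integers $k_\beta\ge1$. We take unions of the $\sigma_\beta$ at limit stages.

The tree $N_\beta$ has the root $\varnothing$ at level $0$. The successors of the root are all nonterminal $x\in L_1$ with $\lambda(x)=\sigma_\beta$. Each node $y$ of level $j\ge1$ will receive a label $f_\beta(y)$, and its successors are all $x\in L_{j+1}$ with $\pi x=y$ and $f_x=f_\beta(y)$. Thus branches of $N_\beta$ are threads. The successors of a node are determined by their ladders. They form a nonempty completely metrizable space, in which the stems determine a base of nonempty open sets.

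The labels will satisfy the following condition.
\begin{itemize}
\item[$(*)$] If $y'\in\dom f_\beta(y)$, then $\lambda(y')=\sigma_\xi$ for some $\xi$ with $\rho(\beta)\le\xi<\beta$. Moreover, the part over $[\sigma_\beta]$ of any basic set with top $y'$ is $\varnothing$, $U(y,0)$ or $U(y,1)$.
\end{itemize}

\medskip\noindent\emph{Step 1: choosing $\gamma_\beta$, $k_\beta$ and $\sigma_{\beta+1}$ once $N_\beta$ is known.}
For a colour $\gamma$ and $k\ge1$, define the \emph{$(\gamma,k)$-large} nodes by downward recursion on the level. A node of level $m(\gamma)$ is large if it lies on a branch of $N_\beta$ of colour $\gamma$. A node of lower level is large if it has a stem $a$ of length $k$ such that every stem extending $a$ begins the ladder of a large successor. Nodes of higher level are not large. Since stems can be prolonged, a $(\gamma,k)$-large node is $(\gamma,k+1)$-large.

We claim that the root is $(\gamma,k)$-large for some pair $(\gamma,k)$. Suppose that a node $y$ is large for no pair. Then for each $(\gamma,k)$ its $(\gamma,k)$-large successors form a nowhere dense set. Otherwise they would be dense in the open set given by a stem of some length $k'\ge k$, and $y$ would be $(\gamma,k')$-large. By the Baire category theorem, $y$ has a successor that is large for no pair. If the claim failed, we would thus obtain a branch with no large nodes. But if this branch has colour $\gamma$, its node of level $m(\gamma)$ is large. The claim follows.

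Fix such a pair $(\gamma_\beta,k_\beta)$. From now on, ``large in $N_\beta$'' refers to this pair. For each large node $y$ of level less than $m(\gamma_\beta)$, fix a witnessing stem $a_\beta(y)$ of length $k_\beta$. Put
\[
\sigma_{\beta+1}=\sigma_\beta\cat\langle a_\beta(\varnothing)\rangle .
\]
Descending through large nodes shows that $N_\beta$ has a branch of colour $\gamma_\beta$.

\medskip\noindent\emph{Step 2: constructing $N_\beta$ from the earlier stages.}
Call $\gamma$ \emph{persistent at $\beta$} if for every $\xi<\beta$ there is $\alpha<\beta$ with $\gamma_\alpha=\gamma$ and $\rho(\alpha)>\xi$. If $\rho(\beta)=\beta$, or if no colour is persistent, let all the labels $f_\beta(y)$ be empty. Otherwise choose ordinals $\alpha_l<\beta$, $l<\omega$, with
\[
\rho(\beta)\le\rho(\alpha_0)\le\alpha_0<\rho(\alpha_1)\le\alpha_1<\cdots,
\]
so that each persistent colour equals $\gamma_{\alpha_l}$ for infinitely many $l$. Write $m_l=m(\gamma_{\alpha_l})$ and $\iota_l=i(\gamma_{\alpha_l})$. The sets
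\[
R_l=[\sigma_{\rho(\alpha_l)}]\setminus[\sigma_{\alpha_l+1}]
\]
are pairwise disjoint.

We construct $N_\beta$ level by level. For each node $y$ of level $j\le m_l$ we also choose a large node $d_l(y)\in N_{\alpha_l}$ of level $j$. We put $d_l(\varnothing)=\varnothing$. If $x$ is a successor of $y$ and $j<m_l$, then $d_l(x)$ is to be a large successor of $d_l(y)$ whose ladder begins with
\begin{equation}\label{steer}
a_{\alpha_l}(d_l(y))\cat\langle(x,\iota_l)\rangle .
\end{equation}
Since $d_l(y)$ is large, such a successor exists as soon as \eqref{steer} is a stem. For $j=0$ this holds because $\lambda(x)=\sigma_\beta\supseteq\sigma_{\alpha_l+1}$.

Let $y$ have level $j\ge1$, and suppose that $d_l(y)$ has been chosen whenever $j\le m_l$. The ladder of $p(d_l(y))$ begins with $a_{\alpha_l}(\varnothing)$. Hence
\begin{equation}\label{piece}
\begin{gathered}
\text{the part of $U(d_l(y),0)$ over $[\sigma_{\alpha_l+1}]$ is exactly}\\
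\text{the piece of $d_l(y)$ with index $k_{\alpha_l}$, namely $U(y,\iota_l)$.}
\end{gathered}
\end{equation}
For each $l$ with $j<m_l$, write $y_l=d_l(y)$ and put
\[
g_l=f_{\alpha_l}(y_l)\cup\bigl\{\bigl(y_l,(f_{\alpha_l}(y_l),a_{\alpha_l}(y_l))\bigr)\bigr\},
\qquad f_\beta(y)=\bigcup_{l:\,j<m_l}g_l .
\]
We check that $f_\beta(y)$ is a label for $y$ and satisfies $(*)$.

By $(*)$ at stage $\alpha_l$, each $y'\in\dom g_l$ has $\lambda(y')=\sigma_\xi$ with $\rho(\alpha_l)\le\xi\le\alpha_l$. The domains of the $g_l$ are therefore disjoint. So $f_\beta(y)$ is a function in $\mathbb H$, and the first part of $(*)$ holds.

Let $B$ be a basic set with top in $\dom g_l$. It lies over $[\sigma_{\rho(\alpha_l)}]$. By $(*)$ at stage $\alpha_l$, its part over $[\sigma_{\alpha_l}]$ is empty or is a basic set with top $y_l$. By \eqref{piece},
\begin{equation}\label{shape}
B=B'\cup B'',\qquad B'\in\{\varnothing,U(y,\iota_l)\},\qquad p(B'')\subseteq R_l .
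\end{equation}
This gives the second part of $(*)$.

For thinness, fix $r\in L_j$ and consider a sequence of basic sets $B_n$ with tops in $\dom f_\beta(y)$, each containing $r$ as a point other than its top. If infinitely many of the tops lie in a single $\dom g_l$, then $(\one_{B_n})$ has a weakly convergent subsequence, because $\dom g_l$ is thin. Otherwise we pass to a subsequence along which the indices $l$ are distinct and the set $B'$ in \eqref{shape} is constant. As the $R_l$ are disjoint, this subsequence converges weakly to $\one_{B'}$, by Lemma~\ref{dual}. The Eberlein--\v Smulian theorem shows that $\dom f_\beta(y)$ is thin.

Now let $x$ be a successor of $y$, and let $j<m_l$. We have $\pi x=y$ and $f_x\supseteq g_l$, and the entry with index $k_{\alpha_l}$ in the ladder of $y_l$ is $(y,\iota_l)$. These are exactly the requirements of \eqref{rule2} for \eqref{steer} to be a stem. So $d_l(x)$ can be chosen, and the recursion continues.

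\medskip\noindent\emph{Step 3: finding the two threads.}
For each $\xi<\omega_1$ there is a colour $\gamma$ such that
\[
\{\beta:\ \rho(\beta)=\xi,\ \gamma_\beta=\gamma\}
\]
is stationary. A single colour $\gamma$ has this property for uncountably many $\xi$. Consequently $\gamma$ is persistent at a closed unbounded set of stages. We can therefore choose $\beta$ such that $\rho(\beta)<\beta$, $\gamma_\beta=\gamma$, and $\gamma$ is persistent at $\beta$.

Let $\bx$ be a branch of $N_\beta$ of colour $\gamma$, and put $m=m(\gamma)$. Since $F(\bx)$ is finite and the $R_l$ are disjoint, there is $l$ with $\gamma_{\alpha_l}=\gamma$ and $R_l\cap F(\bx)=\varnothing$. The node $d_l(x^m)$ is large in $N_{\alpha_l}$ and has level $m$. It therefore equals $\tilde x^m$ for a thread $\tilde\bx$ of colour $\gamma$.

Since $k_{\alpha_l}\ge1$, \eqref{piece} shows that each of $U(\tilde x^m,0)$ and $U(\tilde x^m,1)$ is the union of $U(x^m,i(\gamma))$ and a set lying over $R_l$. This proves the theorem.
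\end{proof}

\section{The counterexample}

\begin{theorem}\label{main}
The Banach space $E$ defined in \eqref{space} has density at most $\mathfrak c$ and has the following properties.
\begin{enumerate}
\item It is a Borel subset of $(E^{**},w^*)$, and hence is weakly \v Cech-analytic.
\item It contains a norm-closed set that is not weakly Borel. Hence it is not descriptive and admits no equivalent Kadec norm.
\end{enumerate}
Moreover, there are a \v Cech-complete space $Y$, a compact space $K$ and a separately continuous function $h:Y\times K\to\R$ such that $\widehat h:Y\to C(K)$ is not Borel.
\end{theorem}

\begin{proof}
The density bound follows from $|L_j|\le\mathfrak c$, and (1) is Corollary~\ref{borel}. By that corollary and Proposition~\ref{reduction}, it remains to find inseparable subsets of $B_E$ at positive distance.

For a thread $\bx$ and $i\in\{0,1\}$ put
\[
e(\bx,i)=(\one_{U(x^j,i)})_{j\ge1},\qquad Z_i=\{e(\bx,i):\ \bx\text{ a thread}\}.
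\]
Each $e(\bx,i)$ belongs to $E$ and has norm $1/2$. For nonterminal $x,\tilde x\in L_1$ the sets $U(x,0)$ and $U(\tilde x,1)$ are different. Indeed, either their tops differ, or the first set contains a piece that the second omits. Comparing first coordinates gives $\dist(Z_0,Z_1)\ge1/2$.

Suppose that a sequence $(O_n)$ of weakly open sets witnesses that $Z_0$ and $Z_1$ are not inseparable. For every thread $\bx$ choose $n$ and $i$ with
\begin{equation}\label{twins}
e(\bx,i)\in O_n,\qquad e(\bx,1-i)\notin O_n .
\end{equation}
Every functional on $E$ extends to the weighted $c_0$-sum of the $X_j$. By Lemma~\ref{dual}, it is a norm limit of functionals that involve only finitely many coordinates $z_j$, and only their values over finitely many points of $L_1$. Moreover, the values of $z_m$ over a point determine the values of all $z_j$, $j\le m$, over that point.

Hence there are $m\ge1$ and a finite set $F(\bx)\subseteq L_1$ such that
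\begin{equation}\label{nbhd}
z\in B_E\ \text{ and }\ z_m=\one_{U(x^m,i)}\text{ over }F(\bx)\quad\Longrightarrow\quad z\in O_n .
\end{equation}
Give $\bx$ the colour $\gamma=(n,i,m)$, and put $i(\gamma)=i$ and $m(\gamma)=m$.

Let $\bx$ and $\tilde\bx$ be the threads supplied by Theorem~\ref{colouring}, with common colour $(n,i,m)$. By \eqref{nbhd} for $\bx$, both $e(\tilde\bx,0)$ and $e(\tilde\bx,1)$ belong to $O_n$. This contradicts \eqref{twins} for $\tilde\bx$. Thus $Z_0$ and $Z_1$ are inseparable.
\end{proof}

We do not know whether a space as in Theorem~\ref{main} can be Asplund, or can be of the form $C(K)$. By Corollary~\ref{scattered}, it cannot be both, since $C(K)$ is Asplund exactly when $K$ is scattered.

\section*{AI best practices}
\addcontentsline{toc}{section}{AI best practices}
The arguments and the text of this article were produced by an AI system. They have not been refereed or formally verified.

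\begin{thebibliography}{99}
\small
\bibitem{AG} A.~Avil\'es, D.~Guerrero S\'anchez, \emph{Are Eberlein--Grothendieck scattered spaces $\sigma$-discrete?}, RACSAM 108 (2014), 849--859.
\bibitem{Bu} M.~R. Burke, \emph{Borel measurability of separately continuous functions}, Topology Appl. 129 (2003), 29--65.
\bibitem{BP} M.~R. Burke, R.~Pol, \emph{On Borel sets in function spaces with the weak topology}, J. London Math. Soc. 68 (2003), 725--738.
\bibitem{DJP} A.~Dow, H.~Junnila, J.~Pelant, \emph{Weak covering properties of weak topologies}, Proc. London Math. Soc. 75 (1997), 349--368.
\bibitem{Ed} G.~A. Edgar, \emph{Measurability in a Banach space}, I and II, Indiana Univ. Math. J. 26 (1977), 663--677, and 28 (1979), 559--579.
\bibitem{EM} P.~C. Eklof, A.~H. Mekler, \emph{Almost Free Modules}, revised edition, North-Holland, 2002.
\bibitem{Ha} R.~W. Hansell, \emph{Descriptive sets and the topology of nonseparable Banach spaces}, Serdica Math. J. 27 (2001), 1--66.
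\bibitem{Hay} R.~Haydon, \emph{Trees in renorming theory}, Proc. London Math. Soc. 78 (1999), 541--584.
\bibitem{JNR1} J.~E. Jayne, I.~Namioka, C.~A. Rogers, \emph{$\sigma$-fragmentable Banach spaces}, Mathematika 39 (1992), 161--188 and 197--215.
\bibitem{JNR2} J.~E. Jayne, I.~Namioka, C.~A. Rogers, \emph{Topological properties of Banach spaces}, Proc. London Math. Soc. 66 (1993), 651--672.
\bibitem{Na} I.~Namioka, \emph{Separate continuity and joint continuity}, Pacific J. Math. 51 (1974), 515--531.
\bibitem{On} L.~Oncina, \emph{The JNR property and the Borel structure of a Banach space}, Serdica Math. J. 26 (2000), 13--32.
\bibitem{Or} J.~Orihuela, \emph{Topological open problems in the geometry of Banach spaces}, Extracta Math. 22 (2007), 197--213.
\bibitem{Os} A.~V. Osipov, \emph{On separately continuous functions of the first Baire class on squares and mixed products}, arXiv:2611.01818.
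\bibitem{Ru} W.~Rudin, \emph{Continuous functions on compact spaces without perfect subsets}, Proc. Amer. Math. Soc. 8 (1957), 39--42.
\bibitem{Sr} V.~V. Srivatsa, \emph{Baire class 1 selectors for upper semicontinuous set-valued maps}, Trans. Amer. Math. Soc. 337 (1993), 609--624.
\bibitem{Ta} M.~Talagrand, \emph{Comparaison des bor\'eliens d'un espace de Banach pour les topologies fortes et faibles}, Indiana Univ. Math. J. 27 (1978), 1001--1004.
\end{thebibliography}

\end{document}
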